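\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\A}{\mathsf A}
\newcommand{\Dis}{\mathsf D}
\newcommand{\dom}{\mathfrak D}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\J}{\mathbb J}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

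\title[Bresse and Timoshenko: an elementary proof]
{An elementary proof of the stability theorem\\ for Bresse and Timoshenko systems\\ with hyperbolic heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dell'Oro's theorem on the Bresse-Gurtin-Pipkin system: the
semigroup is exponentially stable exactly when one of two stability numbers vanishes, and
otherwise it decays polynomially at the optimal rate $t^{-1/2}$. Once the past histories are
replaced by the heat fluxes, each Fourier mode solves a conservative system in
$\mathbb C^{10}$, up to an error controlled by the dissipation. Two explicit test vectors
then yield all the conclusions. No determinant is expanded and no abstract stability theorem
is invoked. The same proof covers the Bresse-Maxwell-Cattaneo and the
Timoshenko-Gurtin-Pipkin systems, and gives the lower bound for all large times.
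\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble}
A curved thermoelastic beam of length $\ell>0$, conducting heat according to the law of
M.E.~Gurtin and A.C.~Pipkin \cite{GP}, is modeled by the Bresse-Gurtin-Pipkin (BGP) system
\begin{equation}\label{BGP}
\begin{cases}
\rho_1\varphi_{tt}-k(\varphi_x+\psi+lw)_x-lk_0(w_x-l\varphi)+l\gamma\xi=0,\\
\rho_2\psi_{tt}-b\psi_{xx}+k(\varphi_x+\psi+lw)+\gamma\vartheta_x=0,\\
\rho_1w_{tt}-k_0(w_x-l\varphi)_x+lk(\varphi_x+\psi+lw)+\gamma\xi_x=0,\\
\rho_3\vartheta_t-\varpi\int_0^\infty g(s)\vartheta_{xx}(t-s)\dd s+\gamma\psi_{xt}=0,\\
\rho_3\xi_t-\varpi\int_0^\infty h(s)\xi_{xx}(t-s)\dd s+\gamma(w_{xt}-l\varphi_t)=0,
\end{cases}
\end{equation}
with the boundary conditions
\begin{equation}\label{BC}
\varphi=\psi_x=w_x=\vartheta=\xi=0\qquad\text{at }x=0\text{ and }x=\ell .
\end{equation}
Here $\varphi,w$ are displacements, $\psi$ is a rotation angle, $\vartheta,\xi$ are
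temperatures, and all the coefficients are positive constants. Energy is lost only through
the two convolution terms. The question is how efficiently this loss reaches $\varphi$.

\subsection{Stability numbers}
For the Fourier law, Z.~Liu and B.~Rao \cite{LR} found that exponential stability amounts to
$\chi_0\chi_1=0$, where
$$
\chi_0=b-\frac{k\rho_2}{\rho_1}\qquad\text{and}\qquad\chi_1=k_0-k .
$$
Hyperbolic heat conduction changes this condition. The Timoshenko beam was treated in
\cite{SR,SJR} for the Maxwell-Cattaneo law and in \cite{DP} for the Gurtin-Pipkin law, and the
Bresse beam with the Maxwell-Cattaneo law in \cite{LF}. System \eqref{BGP} was settled by
F.~Dell'Oro \cite{DO} in terms of
\begin{equation}\label{chi}
\chi_g=\Big(\varsigma\rho_3-\frac{\rho_1}{k}\Big)\chi_0+\gamma^2\varsigma
\qquad\text{and}\qquad
\chi_h=\Big(\tau\rho_3-\frac{\rho_1}{k}\Big)\chi_1+\gamma^2\tau,
\end{equation}
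where $\varsigma=1/(\varpi g(0))$ and $\tau=1/(\varpi h(0))$.

\subsection{Main results}
We reprove the three results of \cite{DO} by one argument.

\subsection*{I}
The BGP semigroup is exponentially stable if and only if $\chi_g\chi_h=0$. In all other cases
it is semiuniformly stable, with exact rate $t^{-1/2}$.

\subsection*{II}
The same is true for the Bresse-Maxwell-Cattaneo (BMC) system. There $\varsigma,\tau>0$ are given
constants, and the last two equations of \eqref{BGP} become
\begin{equation}\label{BMC}
\begin{cases}
\rho_3\vartheta_t+p_x+\gamma\psi_{xt}=0,\qquad&\varsigma\varpi p_t+p+\varpi\vartheta_x=0,\\
\rho_3\xi_t+q_x+\gamma(w_{xt}-l\varphi_t)=0,\qquad&\tau\varpi q_t+q+\varpi\xi_x=0.
\end{cases}
\end{equation}

\subsection*{III}
The same is true, with $\chi_g$ in place of $\chi_g\chi_h$, for the Timoshenko-Gurtin-Pipkin
(TGP) system, which consists of the first, second and fourth equations of \eqref{BGP} with $l=0$.

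\subsection*{Plan of the paper}
Section~\ref{comments} relates the proof to earlier work, and Section~\ref{notation} fixes the
notation. Sections~\ref{statBGP}-\ref{statother} contain the precise statements.
Section~\ref{modal} reduces the problem to linear algebra, which is carried out in
Section~\ref{matrix}. The conclusions are drawn in Sections~\ref{decay}-\ref{last}.

\section{Comments and Comparisons}\label{comments}

\subsection*{I}
The proof in \cite{DO} obtains the upper bounds from a chain of nine multiplier lemmas, with
separate arguments for $\chi_g=0$, for $\chi_h=0$ and for zero frequency. For the lower bound it
expands a $5\times5$ determinant to two orders, using a quantitative Riemann-Lebesgue lemma
\cite{DLP}. It then applies the theorems of Gearhart-Pr\"uss \cite{Ge,Pr}, Borichev-Tomilov
\cite{BT} and Batty-Duyckaerts \cite{BD}. We know of no other proof. The recent treatment of a
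one-temperature model by J.~Zhou \cite{Zhou} builds on the same scheme.

None of these ingredients is used below. Apart from well-posedness, we need only the
Parseval and Plancherel identities, the spectral theorem for matrices and the compactness of
the unit sphere of $\mathbb C^{10}$. The stability numbers come out of a single computation
(Lemma~\ref{test}), which serves both the upper and the lower bound.

\subsection*{II}
Several of the ideas are borrowed.
\begin{itemize}
\item The map from histories to fluxes appears in \cite{DP,DO} for exponential kernels, where
it produces exact solutions of the Maxwell-Cattaneo model. We apply it to every admissible
kernel and estimate the error. The trigonometric modes, and the choice of exciting only the
velocity of $\varphi$, are also used in \cite{DO}.
\item Ruling out undamped eigenvectors (Lemma~\ref{undamped}) is the criterion of
Shizuta and Kawashima \cite{SK}. For systems with skew-symmetric terms of order zero, such as
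Timoshenko and Bresse beams, see \cite{UDK,Ueda,CLSZ}.
\item Proposition~\ref{hautus} is a non-uniform Hautus test. Deriving decay from such tests,
and limiting it by means of weakly damped eigenvectors of the conservative part, follows the
philosophy of Chill, Paunonen, Seifert, Stahn and Tomilov \cite{CPSST}.
\item The cutoff argument of Proposition~\ref{time} is adapted from the one used in
control theory by Burq and Zworski \cite{BZ} and Miller \cite{Mi}.
\end{itemize}

\subsection*{III}
Our method relies on the boundary conditions \eqref{BC}, under which the Fourier modes decouple.
For full Dirichlet conditions in related models, see \cite{Lima}.

\section{Notation}\label{notation}

All spaces are complex, and inner products are linear in the first argument. The spaces
$L^2,H^1,H_0^1$ are taken on $(0,\ell)$, and $L^2_*,H^1_*$ are the subspaces of functions with zero
mean. We write $\|\cdot\|$ for the $L^2$-norm and for operator norms, and $\dom(\cdot)$,
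$\varrho(\cdot)$ for the domain and the resolvent set. The letter $C$ denotes positive constants
that depend only on $\ell$, the coefficients and the kernels. Finally,
$$
a=\sqrt{k/\rho_1}\qquad\text{and}\qquad\omega_n=n\pi/\ell\quad(n=1,2,\dots).
$$

\section{Rigorous Statements for the BGP System}\label{statBGP}

\subsection{Assumptions}
The hypotheses are those of \cite{DO}. The kernels have unit mass and are given by
$g(s)=\int_s^\infty\mu(r)\dd r$ and $h(s)=\int_s^\infty\nu(r)\dd r$. The functions $\mu,\nu$ are
positive, nonincreasing and absolutely continuous on $(0,\infty)$, have finite limits
$\mu(0),\nu(0)$ at zero, and satisfy
\begin{equation}\label{daf}
\mu'+\delta\mu\le0\qquad\text{and}\qquad\nu'+\delta\nu\le0
\end{equation}
almost everywhere, for some $\delta>0$. For the energy to be a norm, one also requires
\begin{equation}\label{nonres}
l\ne\omega_n\qquad\text{for all }n.
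\end{equation}

\subsection{The phase space}
Let $\cM=L^2_\mu(0,\infty;H_0^1)$, with $\|\eta\|_\cM^2=\int_0^\infty\mu(s)\|\eta_x(s)\|^2\dd s$, and
let $\cN$ be defined likewise from $\nu$. The state is
$$
u=(\varphi,\Phi,\psi,\Psi,w,W,\vartheta,\eta,\xi,\zeta)\in
\cH=H_0^1\times L^2\times H_*^1\times L_*^2\times H_*^1\times L_*^2\times L^2\times\cM\times L^2\times\cN,
$$
where $\Phi,\Psi,W$ are the velocities and $\eta,\zeta$ are the integrated past histories of
$\vartheta,\xi$ in the sense of Dafermos \cite{DAF}. To $u$ we attach the strains and the fluxes
\begin{gather}
Q=\varphi_x+\psi+lw,\qquad M=\psi_x,\qquad N=w_x-l\varphi,\nonumber\\
p=-\varpi\int_0^\infty\mu(s)\eta_x(s)\dd s,\qquad q=-\varpi\int_0^\infty\nu(s)\zeta_x(s)\dd s.\label{flux}
\end{gather}
The space $\cH$ is a Hilbert space for the energy norm
\begin{align*}
\|u\|_\cH^2&=k\|Q\|^2+\rho_1\|\Phi\|^2+b\|M\|^2+\rho_2\|\Psi\|^2+\rho_3\|\vartheta\|^2+\varpi\|\eta\|_\cM^2\\
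&\quad+k_0\|N\|^2+\rho_1\|W\|^2+\rho_3\|\xi\|^2+\varpi\|\zeta\|_\cN^2 .
\end{align*}

\subsection{The semigroup}
Problem \eqref{BGP}-\eqref{BC} is the equation $u_t=\A u$, whose components are
$\varphi_t=\Phi$, $\psi_t=\Psi$, $w_t=W$ and
\begin{equation}\label{A}
\begin{aligned}
\rho_1\Phi_t&=kQ_x+l(k_0N-\gamma\xi),\\
\rho_2\Psi_t&=(bM-\gamma\vartheta)_x-kQ,&
\rho_3\vartheta_t&=-(\gamma\Psi+p)_x,&
\eta_t&=\vartheta-\eta',\\
\rho_1W_t&=(k_0N-\gamma\xi)_x-lkQ,\quad&
\rho_3\xi_t&=-(\gamma W+q)_x+l\gamma\Phi,\quad&
\zeta_t&=\xi-\zeta'.
\end{aligned}
\end{equation}
The prime on $\eta,\zeta$ is the derivative in $s$. The domain $\dom(\A)$ consists of the $u\in\cH$ with
$$
\Phi,M,\vartheta,N,\xi\in H_0^1,\qquad Q,\Psi,p,W,q\in H^1,\qquad
\eta'\in\cM,\quad\zeta'\in\cN,\quad\eta(0)=\zeta(0)=0.
$$
We take for granted the standard well-posedness theory, which the statement of the theorem
presupposes (see \cite{GrP} and \cite[Section 4.4]{DO}). Namely, $\A$ generates a contraction
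semigroup $S(t)$ on $\cH$, and integration by parts in $x$ and $s$ gives, for $u\in\dom(\A)$,
\begin{equation}\label{diss}
\Dis[u]:=-\re\la\A u,u\ra_\cH
=\frac\varpi2\int_0^\infty\big(|\mu'(s)|\,\|\eta_x(s)\|^2+|\nu'(s)|\,\|\zeta_x(s)\|^2\big)\dd s<\infty.
\end{equation}

\subsection{The results}
Put $\chi=\chi_g\chi_h$.

\begin{theorem}\label{main}
The following hold.
\begin{enumerate}
\item[(i)] We have $\ii\R\subset\varrho(\A)$, and $\|S(t)\A^{-1}\|\le C/\sqrt t$ for all $t>0$.
\item[(ii)] If $\chi=0$, there is $\kappa>0$ such that $\|S(t)\|\le C\e^{-\kappa t}$ for all $t\ge0$.
\item[(iii)] If $\chi\ne0$, there is $\kappa>0$ such that $\|S(t)\A^{-1}\|\ge\kappa/\sqrt t$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

This contains Theorems 4.1 and 4.2 of \cite{DO}, where (iii) is stated in the weaker form
$\limsup_{t\to\infty}\sqrt t\,\|S(t)\A^{-1}\|>0$. Since $\dom(\A)$ is dense and $S(t)$ is contractive,
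we also get

\begin{corollary}
Every orbit of $S(t)$ tends to zero, and $S(t)$ is exponentially stable if and only if $\chi_g\chi_h=0$.
\end{corollary}

\section{Rigorous Statements for the BMC and TGP Systems}\label{statother}

For the BMC system we keep \eqref{nonres}. The variables $\eta,\zeta$ are replaced by independent
unknowns $p,q\in L^2_*$, which contribute $\varsigma\|p\|^2+\tau\|q\|^2$ to the energy. The generator
$\mathsf B$ is given by \eqref{A}, with the equations for $p,q$ in \eqref{BMC} instead of those for
$\eta,\zeta$. Its domain is described as above, without the conditions on $\eta,\zeta$.

For the TGP system we delete $w,W,\xi,\zeta$ (hence $N,q$) from Section~\ref{statBGP}, set $l=0$,
and call $\mathsf C$ the resulting operator. Both $\mathsf B$ and $\mathsf C$ generate contraction
semigroups \cite{LF,DP}.

\begin{theorem}\label{other}
Theorem~\ref{main} holds for $\mathsf B$, with $\chi$ the product of the two numbers \eqref{chi} formed
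from the given $\varsigma,\tau$. It also holds for $\mathsf C$, with $\chi=\chi_g$.
\end{theorem}

\section{Modal Reduction of the BGP System}\label{modal}

Let $\X=\mathbb C^{10}$. Its elements are written in three blocks,
$v=(Q,\Phi;\,M,\Psi,\vartheta,p;\,N,W,\xi,q)$, and its inner product $\la\cdot,\cdot\ra$ is that of the norm
$$
|v|^2=k|Q|^2+\rho_1|\Phi|^2+b|M|^2+\rho_2|\Psi|^2+\rho_3|\vartheta|^2+\varsigma|p|^2
+k_0|N|^2+\rho_1|W|^2+\rho_3|\xi|^2+\tau|q|^2 .
$$
Let $\Pi$ be the orthogonal projection onto the two coordinates $p,q$, and define
\begin{align*}
\K v&=\Big(\Phi,\ a^2Q;\ \ \Psi,\ \tfrac{bM-\gamma\vartheta}{\rho_2},\ -\tfrac{\gamma\Psi+p}{\rho_3},\ -\tfrac\vartheta\varsigma;\ \
W,\ \tfrac{k_0N-\gamma\xi}{\rho_1},\ -\tfrac{\gamma W+q}{\rho_3},\ -\tfrac\xi\tau\Big),\\
\LL v&=\Big(\Psi+lW,\ \tfrac{l(k_0N-\gamma\xi)}{\rho_1};\ \ 0,\ -\tfrac{kQ}{\rho_2},\ 0,\ 0;\ \
-l\Phi,\ -\tfrac{lkQ}{\rho_1},\ \tfrac{l\gamma\Phi}{\rho_3},\ 0\Big).
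\end{align*}
Then
\begin{align*}
\la\K v,v\ra&=2\re\big[k\Phi\bar Q+(bM-\gamma\vartheta)\bar\Psi-p\bar\vartheta+(k_0N-\gamma\xi)\bar W-q\bar\xi\,\big],\\
\la\LL v,v\ra&=2\ii\im\big[k(\Psi+lW)\bar Q+l(k_0N-\gamma\xi)\bar\Phi\big].
\end{align*}
Thus $\K$ is selfadjoint, while $\LL$ and
$$
\J_n=\ii\omega_n\K+\LL
$$
are skew-adjoint.

For $u\in\cH$, let $Pu$ be the $\X$-valued function of $x$ formed by the strains, velocities,
temperatures and fluxes of $u$. We expand
\begin{itemize}
\item $\Phi,M,\vartheta,N,\xi$ in the orthonormal basis $\ii\sqrt{2/\ell}\,\sin\omega_nx$ of $L^2$,
\item $Q,\Psi,p,W,q$, which have zero mean, in the orthonormal basis $\sqrt{2/\ell}\,\cos\omega_nx$ of $L^2_*$,
\end{itemize}
and we call $P_nu\in\X$ the vector of the $n$-th coefficients.

\begin{lemma}\label{reduction}
We have $\sum_n|P_nu|^2\le\|u\|_\cH^2$ for all $u\in\cH$. If $u\in\dom(\A)$, then
\begin{equation}\label{red1}
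P_n\A u=\J_nP_nu+r_n(u)\qquad\text{with}\qquad r_n(u)=\Pi r_n(u),
\end{equation}
and
\begin{equation}\label{red2}
\sum_n\big(|r_n(u)|^2+|\Pi P_nu|^2\big)\le C\Dis[u],\qquad
\|u\|_\cH^2\le\sum_n|P_nu|^2+C\Dis[u].
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_0^\infty\mu=1/(\varpi\varsigma)$, the Cauchy-Schwarz inequality gives
$\varsigma\|p\|^2\le\varpi\|\eta\|_\cM^2$, and likewise $\tau\|q\|^2\le\varpi\|\zeta\|_\cN^2$.
The first claim follows from Parseval's identity. On $\dom(\A)$ we have
$\|\eta\|_\cM^2+\|\zeta\|_\cN^2\le C\Dis[u]$ by \eqref{daf} and \eqref{diss}. This proves
\eqref{red2}, except for the bound on $r_n(u)$.

The strains of $\A u$ are $\Phi_x+\Psi+lW$, $\Psi_x$ and $W_x-l\Phi$. Its first flux is
$$
-\varpi\int_0^\infty\mu(s)\big(\vartheta_x-\eta_x'(s)\big)\dd s=-\frac{\vartheta_x}{\varsigma}+r_p,
\qquad r_p=-\varpi\int_0^\infty\mu'(s)\eta_x(s)\dd s .
$$
Here $\|r_p\|^2\le2\varpi\mu(0)\Dis[u]$ by the Cauchy-Schwarz inequality. The integration by parts
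leaves no boundary terms, because $\mu\eta_x$ vanishes at $s=0$ and is summable together with its
derivative. The second flux is $-\xi_x/\tau+r_q$, with an analogous $r_q$. Together with \eqref{A}, this says
$$
P\A u=\K(Pu)_x+\LL Pu+r,
$$
where the only nonzero entries of $r$ are $r_p,r_q\in L^2_*$.

The sine entries of $Pu$ lie in $H_0^1$ and the cosine entries in $H^1_*$. Hence $\partial_x$ exchanges
the two bases and multiplies the $n$-th coefficient by $\ii\omega_n$. The matrix $\K$ also exchanges
sine and cosine entries, whereas $\LL$ preserves their type. Taking $n$-th coefficients we obtain
\eqref{red1}, and Parseval's identity gives $\sum_n|r_n(u)|^2\le C\Dis[u]$.
\end{proof}

\section{Matrix Estimates}\label{matrix}

We first look at the eigenvectors that carry no heat flux. The rows of a vector equation are named
after the coordinates of $\X$.

\begin{lemma}\label{undamped}
Let $v\in\X$ be nonzero, with $\Pi v=0$.
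\begin{enumerate}
\item[(i)] If $\K v=zv$, then $z=\pm a$ and $v=(Q,zQ;0;0)$ with $Q\ne0$.
\item[(ii)] The vector $v$ is not an eigenvector of any $\J_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rows $p,\vartheta,\Psi$ give in turn $\vartheta=0$, $\Psi=0$, $M=0$. The third block vanishes in
the same way. What is left is $\Phi=zQ$ and $a^2Q=z\Phi$.

(ii) Suppose $\J_nv=\ii\lambda v$. The rows $p,q$ give $\vartheta=\xi=0$. The rows $\vartheta,\xi$ then
give $\Psi=0$ and $\ii\omega_nW=l\Phi$, so the rows $M,N$ give $\lambda M=\lambda N=0$. The remaining rows are
\begin{align*}
kQ&=\ii\omega_nbM,&\ii\lambda\rho_1\Phi&=\ii\omega_nkQ+lk_0N,\\
\ii\lambda Q&=\ii\omega_n\Phi+lW,&\ii\lambda\rho_1W&=\ii\omega_nk_0N-lkQ.
\end{align*}
If $\lambda\ne0$, we get $M=N=0$, then $Q=0$, then $\Phi=W=0$. If $\lambda=0$, both $(\Phi,W)$ and
$(kQ,k_0N)$ solve the system $\ii\omega_nX+lY=\ii\omega_nY-lX=0$. They vanish by \eqref{nonres}, and then
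$M=0$. In either case $v=0$, a contradiction.
\end{proof}

For $z=\pm a$ we introduce the real test vectors
$$
y_g=\big(0;\ \gamma,\ \gamma z,\ \chi_0,\ -z(\gamma^2+\rho_3\chi_0);\ 0\big),\qquad
y_h=\big(0;\ 0;\ \gamma,\ \gamma z,\ \chi_1,\ -z(\gamma^2+\rho_3\chi_1)\big).
$$

\begin{lemma}\label{test}
For every $v\in\X$,
\begin{equation}\label{testK}
\la(\K-z)v,y_g\ra=a^2\chi_g\,p\qquad\text{and}\qquad\la(\K-z)v,y_h\ra=a^2\chi_h\,q.
\end{equation}
If $v=(Q,zQ;0;0)$, then
\begin{equation}\label{testL}
\la\LL v,v\ra=0,\qquad\la\LL v,y_g\ra=-k\gamma zQ,\qquad\la\LL v,y_h\ra=-2lk\gamma zQ.
\end{equation}
\end{lemma}

\begin{proof}
The first product in \eqref{testK} equals
$$
b\gamma(\Psi-zM)+\gamma z(bM-\gamma\vartheta-\rho_2z\Psi)-\chi_0(\gamma\Psi+p+\rho_3z\vartheta)
+z(\gamma^2+\rho_3\chi_0)(\vartheta+\varsigma zp).
$$
Since $\chi_0=b-\rho_2z^2$, the terms in $M,\Psi,\vartheta$ cancel. The coefficient of $p$ is
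$a^2\varsigma(\gamma^2+\rho_3\chi_0)-\chi_0=a^2\chi_g$. The second product is computed identically, with
$k_0,\rho_1,\tau$ in place of $b,\rho_2,\varsigma$, because $\chi_1=k_0-\rho_1z^2$.

For $v=(Q,zQ;0;0)$ we have
$$
\LL v=Q\,\big(0;\ 0,-k/\rho_2,0,0;\ -lz,-lk/\rho_1,l\gamma z/\rho_3,0\big),
$$
and \eqref{testL} follows, the last product being $l\gamma zQ(-k_0-k+\chi_1)$.
\end{proof}

\begin{remark}
By \eqref{testK} and Lemma~\ref{undamped}(i), $\chi_g=0$ if and only if $a$ is an eigenvalue of the
second block of $\K$, and similarly for $\chi_h$ and the third block. So $\chi=0$ means that the shear
waves travel at the speed of some thermoelastic wave.
\end{remark}

The next two propositions provide the upper and the lower bound, respectively.

\begin{proposition}\label{hautus}
For all $n\ge1$, $\lambda\in\R$ and $v\in\X$,
$$
|v|^2\le C(1+\chi^2\lambda^2)\big(|(\ii\lambda-\J_n)v|^2+|\Pi v|^2\big).
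$$
\end{proposition}

\begin{proof}
Otherwise there are integers $n_j$, real numbers $\lambda_j$ and unit vectors $v_j$ such that
\begin{equation}\label{contra}
f_j:=(\ii\lambda_j-\J_{n_j})v_j\to0,\qquad\Pi v_j\to0,\qquad\chi\lambda_j\Pi v_j\to0.
\end{equation}
Put $\sigma_j=\omega_{n_j}$. Since $|\lambda_j|\le\|\J_{n_j}\|+|f_j|$, the ratio $\lambda_j/\sigma_j$ is bounded.
Along a subsequence, $v_j\to v$ with $|v|=1$ and $\Pi v=0$, $\lambda_j/\sigma_j\to z$, and $n_j$ is either constant
or divergent. The first alternative contradicts Lemma~\ref{undamped}(ii), so $\sigma_j\to\infty$.
Dividing $f_j$ by $\sigma_j$ we find $\K v=zv$. By Lemma~\ref{undamped}(i), $z=\pm a$ and
$v=(Q,zQ;0;0)$ with $Q\ne0$.

Now we rearrange the definition of $f_j$:
$$
\ii(\lambda_j-z\sigma_j)v_j-\ii\sigma_j(\K-z)v_j=f_j+\LL v_j\to\LL v.
$$
Take the product with $v$. As $\la(\K-z)v_j,v\ra=0$ and $\la\LL v,v\ra=0$, we get
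$\lambda_j-z\sigma_j\to0$. Therefore $\ii\sigma_j(\K-z)v_j\to-\LL v$. Taking the products with $y_g$ and $y_h$,
Lemma~\ref{test} yields
$$
\ii a^2\chi_g\,\sigma_jp_j\to k\gamma zQ\ne0\qquad\text{and}\qquad
\ii a^2\chi_h\,\sigma_jq_j\to2lk\gamma zQ\ne0,
$$
where $p_j,q_j$ are the flux entries of $v_j$. Hence $\chi\ne0$ and $\lambda_jp_j$ has a nonzero limit.
This contradicts the last relation in \eqref{contra}.
\end{proof}

\begin{proposition}\label{slow}
Let $\chi\ne0$. Then each $\J_n$ has a unit eigenvector $e_n$ such that $|\Pi e_n|\le C/n$. Moreover,
the $\Phi$-entry $\Phi_n$ of $e_n$ satisfies $\rho_1|\Phi_n|^2\to1/2$ as $n\to\infty$.
\end{proposition}

\begin{proof}
For $v=(1,a;0;0)$ we have $(\J_n-\ii a\omega_n)v=\LL v$. By the spectral theorem, $\J_n$ has an
eigenvalue $\ii\lambda_n$ with $|\lambda_n-a\omega_n|\le\|\LL\|$. A corresponding unit eigenvector $e_n$ satisfies
$$
\omega_n|(\K-a)e_n|=|\ii(\lambda_n-a\omega_n)e_n-\LL e_n|\le2\|\LL\|,
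$$
so that $|\Pi e_n|\le C/n$ by \eqref{testK}. By Lemma~\ref{undamped}(i), every limit point of $(e_n)$
is then a unit vector of the form $(Q,aQ;0;0)$. For such a vector, $k|Q|^2=\rho_1|aQ|^2=1/2$.
\end{proof}

\section{Proof of Theorem \ref{main} - Decay Rates}\label{decay}

Let $\lambda\in\R$, $u\in\dom(\A)$ and $\widehat u=(\ii\lambda-\A)u$. By \eqref{red1} and \eqref{diss},
$$
(\ii\lambda-\J_n)P_nu=P_n\widehat u+r_n(u)\qquad\text{and}\qquad
\Dis[u]=\re\la\widehat u,u\ra_\cH\le\|\widehat u\|_\cH\|u\|_\cH .
$$
We apply Proposition~\ref{hautus} to $P_nu$, sum over $n$ and use Lemma~\ref{reduction}. The result is
\begin{equation}\label{res}
\|u\|_\cH^2\le C(1+\chi^2\lambda^2)\,\|\widehat u\|_\cH\big(\|\widehat u\|_\cH+\|u\|_\cH\big).
\end{equation}

In particular $\|u\|_\cH\le C_\lambda\|(\ii\lambda-\A)u\|_\cH$ for some $C_\lambda>0$. If
$0<\varepsilon<1/(2C_\lambda)$, the point $\varepsilon+\ii\lambda$ belongs to $\varrho(\A)$, because $S(t)$ is
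contractive, and the resolvent there has norm at most $2C_\lambda$. The Neumann series centered at this
point converges at $\ii\lambda$. Thus $\ii\R\subset\varrho(\A)$.

\begin{proposition}\label{time}
For all $u_0\in\dom(\A)$ and $R>0$,
$$
R\,\|S(R)u_0\|_\cH^2\le CE,\qquad\text{where}\quad E=\|u_0\|_\cH^2+\chi^2\|\A u_0\|_\cH^2 .
$$
\end{proposition}

\begin{proof}
By contractivity we may assume $R\ge1$. Let $u(t)=S(t)u_0$, and let $\beta(t)=\sin^2(\pi t/R)$ on $[0,R]$ and
$\beta=0$ elsewhere. Denote by $\cF$ the unitary Fourier transform in time. For $f\in H^1(\R;\cH)$,
Plancherel's identity allows us to set
$$
[f]^2=\int_\R\big(\|f\|_\cH^2+\chi^2\|f_t\|_\cH^2\big)\dd t=\int_\R(1+\chi^2\lambda^2)\|\cF f(\lambda)\|_\cH^2\dd\lambda .
$$
We have $\|u\|_\cH\le\|u_0\|_\cH$, $\|u_t\|_\cH\le\|\A u_0\|_\cH$ and $|\beta_t|+|\beta_{tt}|\le C/R$ on $(0,R)$. Hence
$$
[\beta u]^2\le CRE\qquad\text{and}\qquad[\beta_tu]^2\le CE/R.
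$$
Since $\A$ is closed and $(\beta u)_t-\A(\beta u)=\beta_tu$, the vector $\cF(\beta u)(\lambda)$ lies in
$\dom(\A)$ and is mapped by $\ii\lambda-\A$ to $\cF(\beta_tu)(\lambda)$. We apply \eqref{res} to it and
integrate in $\lambda$. As $\|u(t)\|_\cH$ is nonincreasing, the Cauchy-Schwarz inequality gives
$$
\frac{3R}8\,\|u(R)\|_\cH^2\le\int_\R\|\beta u\|_\cH^2\dd t\le C[\beta_tu]\big([\beta_tu]+[\beta u]\big)\le CE,
$$
as claimed.
\end{proof}

Since $\A^{-1}$ is bounded, Proposition~\ref{time} proves (i). If $\chi=0$, it extends by density to
$\|S(R)\|^2\le C/R$. Then $\|S(R)\|<1$ for some $R$, and (ii) follows from the semigroup property. \qed

\section{Proof of Theorem \ref{main} - Optimality}\label{optimal}

Let $\chi\ne0$ and take $e_n$ from Proposition~\ref{slow}, with $\J_ne_n=\ii\lambda_ne_n$. Let
$u_0\in\dom(\A)$ be the state whose only nonzero component is
$$
\Phi(x)=\ii\sqrt{2/(\ell\rho_1)}\,\sin\omega_nx .
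$$
Then $\|u_0\|_\cH=1$, and \eqref{A} shows that $\|\A u_0\|_\cH\le Cn$. We follow the orbit $u(t)=S(t)u_0$ through
the scalar function
$$
\alpha(t)=\e^{-\ii\lambda_nt}\la P_nu(t),e_n\ra .
$$
By Proposition~\ref{slow}, $|\alpha(0)|=\sqrt{\rho_1}\,|\Phi_n|\ge1/2$ for all $n$ larger than some integer $n_0$.
Since $\J_n$ is skew-adjoint, \eqref{red1} and \eqref{red2} give
$$
|\alpha_t(t)|=|\la r_n(u(t)),\Pi e_n\ra|\le\frac Cn\sqrt{\Dis[u(t)]}.
$$
Moreover, $2\int_0^t\Dis[u(s)]\dd s=1-\|u(t)\|_\cH^2\le1$. By the Cauchy-Schwarz inequality,
$$
\|u(t)\|_\cH\ge|\alpha(t)|\ge\frac12-\frac{C_0\sqrt t}{n}\qquad\text{for all }t\ge0,\ n>n_0,
$$
with $C_0>0$ independent of $t$ and $n$. Given $t\ge1$, we choose $n=n_0+\lceil4C_0\sqrt t\,\rceil$ and obtain
$$
\frac14\le\|S(t)u_0\|_\cH\le\|S(t)\A^{-1}\|\,\|\A u_0\|_\cH\le C\sqrt t\,\|S(t)\A^{-1}\|.
$$
This is (iii). \qed

\section{Proof of Theorem \ref{other}}\label{last}

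Sections~\ref{decay} and~\ref{optimal} use only the following facts about the generator: it generates a
contraction semigroup, it satisfies Lemma~\ref{reduction}, and it maps the datum $u_0$ of
Section~\ref{optimal} to a vector of norm at most $Cn$. The last property is evident for $\mathsf B$ and $\mathsf C$.

\subsection{The BMC system}
Define $P$ as before, now reading $p,q$ directly from the state. Then $\sum_n|P_nu|^2$ is exactly the
squared energy norm of $u$, and \eqref{BMC} gives $P\mathsf Bu=\K(Pu)_x+\LL Pu+r$ with
$$
r_p=-\frac p{\varsigma\varpi},\qquad r_q=-\frac q{\tau\varpi},\qquad
\Dis[u]=\frac{\|p\|^2+\|q\|^2}{\varpi}.
$$
Hence Lemma~\ref{reduction} holds with the same matrices, and the rest of the proof is unchanged. \qed

\subsection{The TGP system}
Delete the third block of $\X$, set $l=0$ and put $\chi=\chi_g$. Sections~\ref{modal} and~\ref{matrix} remain valid
once the formulas containing $y_h$ and the rows $N,W,\xi,q$ are dropped. In Lemma~\ref{undamped}(ii), the case
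$\lambda=0$ becomes $\omega_n\Phi=\omega_nQ=0$, followed by $M=0$. In Proposition~\ref{hautus}, the limit
involving $p_j$ alone gives the contradiction. Sections~\ref{decay} and~\ref{optimal} now apply. \qed

\end{document}
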